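\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Poles and clustering of Jack polynomials]{Poles and clustering properties of Jack polynomials indexed by arbitrary partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

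\begin{abstract}
For every partition $\lambda$, we compute the order of the pole of the Jack polynomial $P_\lambda(x_1,\dots,x_n)$ at $\alpha=-(k+1)/(r-1)$, and the exact number of clusters of $k+1$ coordinates needed to make its leading coefficient vanish. This replaces the sufficient conditions of Berkesch Zamaere, Griffeth and Sam by necessary and sufficient ones. We find the best possible orders of vanishing for clusters of arbitrary sizes, and deduce the third clustering conjecture of Bernevig and Haldane. The classification also holds for Macdonald polynomials at $q^{r-1}t^{k+1}=1$, with no coprimality assumption.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles two questions about the Jack polynomials $P_\lambda(x_1,\dots,x_n)$ with parameter $\alpha=-(k+1)/(r-1)$, which serve as trial wavefunctions for the fractional quantum Hall effect. For which $\lambda$ is $P_\lambda$ well-defined, and when does it vanish on $s$ clusters of $k+1$ equal coordinates? Berkesch Zamaere, Griffeth and Sam \cite[Theorem 1.1]{BGS} proved conjectures of Bernevig and Haldane \cite{BH} by giving inequalities on $\lambda$ that are sufficient for both properties. We answer both questions for all $\lambda$, and we determine the best orders of vanishing for clusters of all sizes.

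Put $m=k+1\ge 2$ and $\ell=r-1\ge1$. These integers are coprime except in Section~\ref{sec:mac}. Partitions have $n$ parts, some of which may be zero, and we call the indices $1,\dots,n$ \emph{rows}. Let $X_{s,m}\subseteq\CC^n$ be the set of points having $s$ disjoint clusters of $m$ equal coordinates. Our answers involve two statistics.

\begin{definition}\label{def:stats}
Draw an arrow $i\to j$ between rows of $\lambda$ if $j=i+1+dm$ for some $d\in\ZZ$ with $\lambda_i-\lambda_j\ge d\ell$. A \emph{wheel} is an oriented cycle of length $m$, and $w(\lambda)$ is the largest number of pairwise disjoint wheels.

A \emph{window} is a set of consecutive rows $i,\dots,i+dm-1$, with $d\geq 1$, such that $\lambda_i-\lambda_{i+dm-1}\le d\ell$. It is \emph{tight} if it ends in row $n$ or if $\lambda_i-\lambda_{i+dm}>d\ell$. We write $h(\lambda)$ for the number of tight windows.
\end{definition}

Let $\widehat P_\lambda$ be the first nonzero coefficient of the Laurent expansion of the monic Jack polynomial $P_\lambda$ at $\alpha=-m/\ell$. If there is no pole, this is just the specialization of $P_\lambda$.

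\begin{theorem}\label{thm:main}
Let $\lambda$ be any partition.
\begin{itemize}
\item[(a)] The order of the pole of $P_\lambda$ at $\alpha=-m/\ell$ is exactly $h(\lambda)-w(\lambda)$. In particular, $P_\lambda$ is well-defined there if and only if $h(\lambda)=w(\lambda)$.
\item[(b)] For $1\le s\le n/m$, the polynomial $\widehat P_\lambda$ vanishes on $X_{s,m}$ if and only if $s>w(\lambda)$.
\end{itemize}
\end{theorem}

The partitions with $w(\lambda)=0$ are the admissible partitions of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM1}. Those in \cite[Theorem 1.1]{BGS} satisfy $h(\lambda)=w(\lambda)=s-1$ and have all their windows in the last $sm-1$ rows (Lemma~\ref{lem:BGS}). For an example of a different kind, take $\alpha=-3/2$ and $\lambda=(9,9,4,4,4,0)$. Then $h=w=1$, so $P_\lambda$ is well-defined and vanishes on two clusters of three variables, but not on one. At $\alpha=-2$, the partition $(3,2,1,0)$ has $h=3$ and $w=2$, so there is a simple pole.

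We turn to orders of vanishing. Let $\kappa(j,n)$ be the partition whose last $(j+1)m-1$ parts are zero and whose remaining parts, if there are any, are
\[
(j+1)\ell+1+(\ell+1)\left\lfloor \frac{i}{m-1}\right\rfloor \qquad\text{for } 0\le i\le n-(j+1)m.
\]
Set $\delta_j(n)=|\kappa(j,n)|$.

\begin{theorem}\label{thm:orders}
Divide the variables into groups of sizes $n_1,\dots,n_p$, and write $n_a=N_am+r_a$ with $0\le r_a<m$. Let $Z\subseteq\CC^n$ be the subspace on which the variables of the $a$th group share a value $z_a$. Let $w=w(\lambda)$, and suppose that $\sum N_a\ge w$.
\begin{itemize}
\item[(a)] The polynomial $\widehat P_\lambda$ vanishes along $Z$ to order at least
\[
\Delta=\min\Big\{\sum_a\delta_{j_a}(n_a)\ \Big|\ 0\le j_a\le N_a,\ \sum_a j_a=w\Big\}.
\]
\item[(b)] If $\sum N_a=w$, then the restriction of $\widehat P_\lambda$ to $Z$ is divisible by $\prod_{a<b}(z_a-z_b)^{E_{ab}}$, where
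\[
E_{ab}=\max(0,\,r_a+r_b-m+1)\cdot\big((N_a+N_b+1)\ell+1\big).
\]
\item[(c)] These bounds are optimal. For given $w$ and $n_1,\dots,n_p$, each of the exponents $\Delta$ and $E_{ab}$ is attained exactly by some well-defined Jack polynomial with $w(\lambda)=w$.
\end{itemize}
\end{theorem}

The exponent $d\ell+1$ of \cite[Theorem 1.1]{BGS} is the case of (b) with $s/d-1$ groups of size $dm$, one group of size $dm-1$, and all other groups of size one. For the partitions $\kappa(w,n)$, a degree count turns divisibility into a factorization. Below, $z^{(b)}$ stands for $b$ copies of $z$.

\begin{corollary}\label{cor:factor}
Let $n=n_1+\dots+n_p+n'$, where $n_a=(N_a+1)m-1$, and let $w=\sum N_a$. At $\alpha=-m/\ell$ there is a constant $C\ne0$ such that
\begin{multline*}
P_{\kappa(w,n)}\big(z_1^{(n_1)},\dots,z_p^{(n_p)},x_1,\dots,x_{n'}\big)\\
=C\prod_{a<b}(z_a-z_b)^{(m-1)((N_a+N_b+1)\ell+1)}\prod_{a,i}(z_a-x_i)^{(N_a+1)\ell+1}\;P_{\kappa(0,n')}(x_1,\dots,x_{n'}).
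\end{multline*}
\end{corollary}

The case $p=1$ is the factorization conjectured in \cite[Section III B]{BH} and proved by Colmenarejo, Dunkl and Luque \cite{CDL}, following work on rectangular partitions in \cite{BF,DL}. The case $N_1=\dots=N_p=1$ is the third clustering conjecture \cite[Section III C]{BH}, of which we know no earlier proof.

A Macdonald polynomial version of the clustering theorem is suggested as a problem in \cite{BGS}. Theorem~\ref{thm:mac} provides one, again for all partitions. The closest earlier results are those of \cite{FJMM2}, for admissible partitions, and of Kasatani, Miwa, Sergeev and Veselov \cite{KMSV}, for $(m,\ell,s)=(2,1,2)$. Kasatani \cite{Kas} studied the multi-wheel ideals in the non-symmetric setting, and the recent paper \cite{CGL} analyzes the poles of non-symmetric staircase polynomials.

The idea of comparing orders of zeros through the evaluation formula and duality is due to \cite{FJMM2} and was developed in \cite{KMSV,Kas}. Our main addition is Lemma~\ref{lem:key}: a symmetric polynomial that vanishes to order $w(\lambda)$ at the spectral points of very sparse partitions does so at all spectral points. This bounds the poles from above, and the Pieri rule shows that the bound is attained. We then identify a Jantzen-type filtration of the polynomial representation of the rational Cherednik algebra with the chain of ideals of Etingof and Stoica \cite{ES}. The passage from these ideals to orders of vanishing extends the method of \cite{BGS}. We do not construct bases of the ideals; by \cite{KMSV}, that requires linear combinations of Jack polynomials.

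\subsection*{Outline.}
Section~\ref{sec:ideals} collects what we need about the Cherednik algebra. Theorem~\ref{thm:main}(a) is proved in Section~\ref{sec:poles}, and the other results stated above are proved in Section~\ref{sec:cluster}. Section~\ref{sec:mac} treats Macdonald polynomials.

\section{Submodules of the polynomial representation}\label{sec:ideals}

Put $c=-1/\alpha$, $c_0=\ell/m$ and $N=\lfloor n/m\rfloor$. The rational Cherednik algebra $H_c$ is the algebra of operators on $\CC[x]=\CC[x_1,\dots,x_n]$ generated by $S_n$, the $x_i$, and the Dunkl operators
\[
y_i=\partial_i-c\sum_{j\ne i}\frac{1}{x_i-x_j}(1-s_{ij}).
\]
In $m$ variables and at $c=c_0$, the ring $\CC[x_1-x_2,\dots,x_{m-1}-x_m]$ has a proper homogeneous ideal $\mathfrak a$ of finite codimension that is stable under $S_m$ and the Dunkl operators \cite{BEG}; it is the ideal $I_{\ell,m}$ of \cite[Section 2]{BGS}. For $0\le s\le N$, let $J_s\subseteq\CC[x]$ be the ideal generated by the copies of $\mathfrak a$ in the first $s$ groups of $m$ variables, and set
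\[
I_s=\bigcap_{\sigma\in S_n}\sigma(J_s),\qquad I_{N+1}=\CC[x].
\]
Thus $I_0=0$, and the zero set of $I_s$ is $X_{s,m}$, where $X_{0,m}=\CC^n$. We write $I_s(n)$ when the number of variables matters. The following results of Etingof--Stoica \cite{ES} and Dunkl \cite{Dun} are stated in \cite[Theorem 2.6 and Proposition 3.2]{BGS}.

\begin{theorem}[Etingof--Stoica, Dunkl]\label{thm:ES}
The $H_{c_0}$-submodules of $\CC[x]$ are the ideals $I_0\subset I_1\subset\dots\subset I_{N+1}$. For $1\le s\le N$, the ideal $I_s$ is generated by a copy of the Specht module $S^\tau$ in degree
\[
\sum_{i=0}^{n-sm}\ell\Big(s+\Big\lfloor \frac{i}{m-1}\Big\rfloor\Big).
\]
Here $\tau$ is the partition of $n$ with first part $sm-1$ whose other nonzero parts, except possibly the last, equal $m-1$.
\end{theorem}

\begin{lemma}\label{lem:degree}
Let $0\le j\le N$. The graded space $I_{j+1}^{S_n}$ is zero in degrees below $\delta_j(n)$ and has dimension at most one in degree $\delta_j(n)$. It is stable under the translations $x_i\mapsto x_i+z$. Consequently its elements vanish to order at least $\delta_j(n)$ along the line $x_1=\dots=x_n$, and those of degree $\delta_j(n)$ are translation invariant.
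\end{lemma}

\begin{proof}
The case $j=N$ is trivial, so let $s=j+1\le N$. The space $I_s^{S_n}$ is a quotient of $(\CC[x]\otimes S^\tau)^{S_n}$. The module $S^\tau$ first occurs in $\CC[x]$ in degree
\[
\sum_i(i-1)\tau_i=\sum_{i=0}^{n-sm}\Big(1+\Big\lfloor \frac{i}{m-1}\Big\rfloor\Big),
\]
with multiplicity one. Adding the degree in Theorem~\ref{thm:ES} gives $\delta_j(n)$. Translations preserve $I_s$ because $\sum\partial_i=\sum y_i$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Divide the variables into groups of sizes $n_1,\dots,n_p$, let $N_a=\lfloor n_a/m\rfloor$, and suppose $0\le w\le\sum N_a$. Then
\[
I_{w+1}(n)^{S_n}\subseteq\sum_{\substack{j_1+\dots+j_p=w\\ 0\le j_a\le N_a}}\ \bigotimes_a I_{j_a+1}(n_a)^{S_{n_a}}.
\]
\end{lemma}

\begin{proof}
Let $R_a$ be the polynomial ring of the $a$th group. Choose a basis of $R_a$ adapted to the chain of ideals, and say that a basis vector has level $j$ if it lies in $I_{j+1}(n_a)$ but not in $I_j(n_a)$.

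Suppose that $f\in I_{w+1}(n)$ involves a product of basis vectors whose levels $j_a$ have sum greater than $w$. Choose $0\le s_a\le j_a$ with $\sum s_a=w+1$. Then $f$ has nonzero image in $\bigotimes_a R_a/I_{s_a}(n_a)$. By the definition of the $I_{s_a}$, this ring embeds in a product of rings of the form $\CC[x]/\sigma(J_{w+1})$, and $f$ maps to zero in all of these. This is a contradiction, so the levels always sum to at most $w$.

Since the ideals increase, we may raise the $j_a$ until their sum is $w$. Finally, average over $\prod S_{n_a}$.
\end{proof}

\section{Poles of Jack polynomials}\label{sec:poles}

Now let $c$ be a variable, $K=\CC(c)$ and $\eps=c-c_0$. Let $A\subset K$ be the local ring at $\eps=0$, with valuation $\ord$. A bar denotes reduction modulo $\eps$, and the order of a polynomial is the least order of its coefficients. Set
\[
\Lambda_A=A[x]^{S_n},\qquad \one=(1,\dots,1),\qquad \Omega_\lambda=P_\lambda/P_\lambda(\one).
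\]
The \emph{spectral point} $\xi(\lambda)\in A^n$ has coordinates $\xi_i(\lambda)=\lambda_i+1-c(n-i)$.

We use the following standard facts. For the first see \cite[Section 3]{BGS}. The next three are the Jack limits of \cite[VI, (6.11), (6.7), (7.13$'$)]{Mac}, and the last is a consequence of the binomial formula of Okounkov and Olshanski \cite{OO}.

\begin{itemize}
\item[(J1)] $P_\lambda$ is the monomial symmetric function $m_\lambda$ plus terms that are lower in dominance order. The operators $Y_i=y_ix_i+c\sum_{j<i}s_{ij}$ commute and preserve $A[x]$, and $g(Y)P_\lambda=g(\xi(\lambda))P_\lambda$ for every $g\in K[u_1,\dots,u_n]^{S_n}$.

\item[(J2)] $\displaystyle P_\lambda(\one)=\prod_{i<j}\ \prod_{b=0}^{\lambda_i-\lambda_j-1}\frac{b-c(j-i+1)}{b-c(j-i)}$.

\item[(J3)] Let $e_d$ be the elementary symmetric polynomial and $\one_T$ the indicator vector of $T\subseteq\{1,\dots,n\}$. Then
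\[
e_d\,\Omega_\lambda=\sum_{|T|=d}\psi_T(\xi(\lambda))\,\Omega_{\lambda+\one_T},\qquad
\psi_T(u)=\prod_{i\in T,\ j\notin T}\frac{u_i-u_j-c}{u_i-u_j}.
\]
The coefficient is zero when $\lambda+\one_T$ is not a partition.

\item[(J4)] Cut $\lambda$ into blocks $\lambda^1,\dots,\lambda^p$ of consecutive rows, and group the variables correspondingly. The component of $P_\lambda$ of degree $|\lambda^a|$ in the $a$th group, for all $a$, is the product of the $P_{\lambda^a}$ in the respective groups. (In the tableau formula, a contributing tableau fills each block with its own letters, and its weight is the product of the weights of the blocks.)

\item[(J5)] Each Taylor coefficient of $\Omega_\lambda$ at $\one$ has the form $g(\xi(\lambda))$, where $g\in K[u]^{S_n}$ does not depend on $\lambda$.
\end{itemize}
We also use that $P_{\lambda+\one}=e_nP_\lambda$ and that $P_\lambda$ is stable under setting variables equal to zero.

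Wheels make sense for any point $u\in\CC^n$. Draw an arrow $i\to j$ if $u_i+c_0-u_j\in\ZZ_{\ge0}$, call this integer the \emph{slack} of the arrow, and define $w(u)$ as before. For $u=\bar\xi(\lambda)$ we recover the arrows of Definition~\ref{def:stats}.

The slacks around a wheel add up to $\ell$. Prescribing $s$ disjoint wheels together with their slacks defines an affine subspace of codimension $s(m-1)$, which we call a \emph{wheel subspace of rank $s$}. There are finitely many of these, and their union is the set where $w(u)\ge s$.

\begin{lemma}\label{lem:cycle}
The vertices of an oriented cycle of length $dm$ can be divided into $d$ wheels. In particular, this applies to a window with $dm$ rows.
\end{lemma}

\begin{proof}
According to the value of $u_i$ in $\CC/\ZZ$, the vertices fall into $m$ classes of size $d$. The arrows of the cycle give a bijection from each class to the next. Order each class by the values $u_i$. An arrow $i\to j$ persists when $u_i$ is increased or $u_j$ is decreased by an integer, so the order-preserving bijections also consist of arrows. Hence the $a$th elements of the classes form a wheel, for each $a$.

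A window with first row $i$ and last row $j$ carries the cycle $i\to i+1\to\dots\to j\to i$.
\end{proof}

Write $\mu\sim\lambda$ if $\bar\xi(\mu)$ is a permutation of $\bar\xi(\lambda)$. This means that there is $\sigma\in S_n$ with
\begin{equation}\label{eq:equiv}
\sigma(i)\equiv i \pmod m\qquad\text{and}\qquad \mu_i+c_0i=\lambda_{\sigma(i)}+c_0\sigma(i)\qquad\text{for all } i.
\end{equation}
Equivalent partitions have the same size and the same value of $w$.

Call $\lambda$ \emph{sparse} if it can be cut into blocks of consecutive rows, each a single row or a window with $m$ rows, so that parts in different blocks differ by more than $2n\ell$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(a)] For every $\lambda$ we have $\ord P_\lambda(\one)=N-h(\lambda)$.
\item[(b)] If no $\mu<\lambda$ is equivalent to $\lambda$, then $P_\lambda\in\Lambda_A$.
\item[(c)] If $\lambda$ is sparse and $s$ of its blocks are windows, then $h(\lambda)=w(\lambda)=s$, the coordinates of $\bar\xi(\lambda)$ are distinct, and $P_\lambda\in\Lambda_A$.
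\item[(d)] Let $Z$ be a wheel subspace of rank $s\ge 0$. After a permutation of the coordinates, the points $\bar\xi(\lambda)\in Z$ with $\lambda$ sparse and $w(\lambda)=s$ are Zariski dense in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\lambda_{n+1}=-\infty$, and fix $1\le d\le N$. In (J2), the factors with $b=d\ell$ contribute
\[
\#\{i\mid \lambda_i-\lambda_{i+dm-1}>d\ell\}-\big(\#\{i\mid\lambda_i-\lambda_{i+dm}>d\ell\}-1\big)
\]
to the order, where $1\le i\le n-dm+1$. This is $1$ minus the number of tight windows with $dm$ rows. No other factors vanish.

(b) Choose $g\in\CC[u]^{S_n}$ with $g(\bar\xi(\mu))\ne g(\bar\xi(\lambda))$ for all $\mu<\lambda$. By (J1),
\[
P_\lambda=\prod_{\mu<\lambda}\frac{g(Y)-g(\xi(\mu))}{g(\xi(\lambda))-g(\xi(\mu))}\;m_\lambda\in\Lambda_A.
\]

(c) No window meets two blocks. An arrow to an earlier row joins the two ends of a window, so no cycle meets two blocks either. This gives $h(\lambda)=w(\lambda)=s$.

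Distinct rows $i<j$ that are congruent modulo $m$ lie in different blocks, so
\[
(\lambda_i+c_0i)-(\lambda_j+c_0j)>n\ell.
\]
In particular, the coordinates of $\bar\xi(\lambda)$ are distinct. On the other hand, $(\mu_j+c_0j)-(\mu_i+c_0i)<n\ell$ for every partition $\mu$ and all $i<j$. Therefore a permutation $\sigma$ as in \eqref{eq:equiv} is increasing on each residue class, so it is the identity. Now (b) applies.

(d) To a wheel with slacks $b_1,\dots,b_m$, assign a block whose successive parts differ by $b_1,\dots,b_{m-1}$. To each other coordinate assign a single row. The first parts of the blocks may be any sufficiently rapidly decreasing sequence of large integers, and such sequences are Zariski dense.
\end{proof}

Define
\[
\cN=\{g\in K[u]^{S_n}\mid \ord g(\xi(\lambda))\ge w(\lambda)\text{ for all sparse }\lambda\}.
\]

\begin{lemma}\label{lem:key}
If $g\in\cN$, then $\ord g(u)\ge w(\bar u)$ for every $u\in A^n$.
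\end{lemma}

\begin{proof}
Let $Z$ be a wheel subspace of rank $s$. Choose affine coordinates $\eta^1,\dots,\eta^s,v$ on $A^n$, where $\eta^a$ is a list of $m-1$ equations for the $a$th wheel and $v$ lists the remaining coordinates. Expand $g=\sum_\gamma g_\gamma(v)\eta^\gamma$. It suffices to prove that
\begin{equation}\label{eq:symbolic}
\ord g_\gamma\ge s-|\gamma|\qquad\text{for all }\gamma.
\end{equation}
We use induction on $s\geq 0$.

Suppose first that $\gamma\ne0$, so that $\eta^\gamma$ has positive degree $e$ in some list $\eta^a$. Forgetting the $a$th wheel gives a wheel subspace of rank $s-1$, for which $\eta^a$ is among the remaining coordinates. By induction,
\[
\ord g_\gamma\ge s-1-(|\gamma|-e)\ge s-|\gamma|.
\]

It remains to treat $g_0$. Since $g$ is symmetric, we may permute the coordinates as in Lemma~\ref{lem:basic}(d). Evaluate $g$ at $\xi(\lambda)$, where $\lambda$ is sparse, $w(\lambda)=s$ and $\bar\xi(\lambda)\in Z$. The total has order at least $s$. So does each term with $\gamma\ne0$, because the coordinates $\eta$ take values in $\eps A$. Thus $g_0$ takes values of order at least $s$ on a set of points whose reductions are Zariski dense. It follows that $\ord g_0\ge s$.
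\end{proof}

The correct normalization of the Jack polynomial turns out to be
\[
F_\lambda=\eps^{N-w(\lambda)}\,\Omega_\lambda .
\]

\begin{proposition}\label{prop:upper}
For every $\lambda$ we have $F_\lambda\in\Lambda_A$.
\end{proposition}

\begin{proof}
For sparse $\lambda$, this follows from parts (a) and (c) of Lemma~\ref{lem:basic}. Hence, if $g$ is one of the polynomials in (J5), then $\eps^Ng\in\cN$. By Lemma~\ref{lem:key}, $\eps^{N-w(\lambda)}g(\xi(\lambda))\in A$ for every $\lambda$. So all Taylor coefficients of $F_\lambda$ at $\one$ lie in $A$.
\end{proof}

To show that this bound is attained, we use the evaluation pairing. This is the $K$-bilinear pairing of $K[u]^{S_n}$ with $K[x]^{S_n}$ defined by
\[
\la g,\Omega_\lambda\ra=g(\xi(\lambda)).
\]
By (J1), it is given by $\la g,f\ra=(g(Y)f)(\one)$.

\begin{proposition}\label{prop:lower}
For every $\lambda$ there is $\phi\in A[u]^{S_n}$ such that $\phi(\xi(\lambda))$ is a unit and
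\[
\la\phi,\Lambda_A\ra\subseteq\eps^{N-w(\lambda)}A.
\]
\end{proposition}

\begin{proof}
Put $(M_dg)(u)=\sum_{|T|=d}\psi_T(u)\,g(u+\one_T)$. If $g$ is a symmetric polynomial then so is $M_dg$, because its product with the Vandermonde determinant is an antisymmetric polynomial. By (J3),
\[
\la g,e_df\ra=\la M_dg,f\ra.
\]

We claim that $M_d\cN\subseteq\cN$. Let $\mu$ be sparse and $u=\xi(\mu)$. The denominators of $\psi_T(u)$ are units by Lemma~\ref{lem:basic}(c). Adding $\one_T$ to $\bar u$ destroys an arrow $j\to i$ only if its slack is zero, $i\in T$ and $j\notin T$. In that case the factor $u_i-u_j-c$ of $\psi_T(u)$ lies in $\eps A$. Disjoint wheels give different factors, so
\[
\ord\psi_T(u)+w(\bar u+\one_T)\ge w(\mu).
\]
Applying Lemma~\ref{lem:key} at the points $u+\one_T$ proves the claim.

The zero partition has $N$ disjoint wheels. Hence, for $g\in\cN$, Lemma~\ref{lem:key} gives
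\[
\la g,e_{d_1}\cdots e_{d_j}\ra=(M_{d_j}\cdots M_{d_1}g)(\xi(0))\in\eps^NA .
\]
In other words, $\la\cN,\Lambda_A\ra\subseteq\eps^NA$.

Let $w=w(\lambda)$. The union of the wheel subspaces of rank $w+1$ is closed and $S_n$-stable, and it does not contain $\bar\xi(\lambda)$. So there is $\phi_0\in A[u]^{S_n}$ whose reduction vanishes on this union but not at $\bar\xi(\lambda)$. Put $\phi=\phi_0^N$. Then $\eps^w\phi\in\cN$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
With $\phi$ as above, $\la\phi,F_\lambda\ra=\eps^{N-w(\lambda)}\phi(\xi(\lambda))$ has order exactly $N-w(\lambda)$. Hence $F_\lambda\notin\eps\Lambda_A$, and Proposition~\ref{prop:upper} gives $\ord F_\lambda=0$. By Lemma~\ref{lem:basic}(a),
\[
\ord P_\lambda=(N-h(\lambda))-(N-w(\lambda))=w(\lambda)-h(\lambda).\qedhere
\]
\end{proof}

Since $P_\lambda$ is monic, we obtain $w(\lambda)\le h(\lambda)$. We also see that $\widehat P_\lambda$ is a nonzero multiple of $\bar F_\lambda$.

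\section{Clustering properties}\label{sec:cluster}

We first locate $\bar F_\lambda$ in the chain of submodules of the polynomial representation.

\begin{proposition}\label{prop:jantzen}
Let $w=w(\lambda)$. Then $\bar F_\lambda\in I_{w+1}$. If $\mu\sim\lambda$, then $\bar F_\lambda-\bar F_\mu\in I_w$.
\end{proposition}

\begin{proof}
Let $H_A$ be the Cherednik algebra over $A$. We claim that for each $D\in H_A$ there is $g_D\in A[u]^{S_n}$ with
\begin{equation}\label{eq:gD}
(Df)(\one)=\la g_D,f\ra\qquad\text{for all symmetric }f .
\end{equation}
The algebra $H_A$ is spanned by the elements $x^\beta y^\gamma\sigma$. For symmetric $f$, the value $(x^\beta y^\gamma\sigma f)(\one)$ depends only on $\gamma$. The difference $Y^\gamma-x^\gamma y^\gamma$ has degree less than $|\gamma|$ in the $y_i$. By induction on this degree, we may therefore assume that $D=G(Y)$ with $G\in A[u]$.

The $Y_i$ satisfy the relations of the graded affine Hecke algebra. So, for a simple transposition $\sigma$, the difference $\sigma G(Y)-(\sigma G)(Y)\sigma$ is a polynomial in $Y$ over $A$ of degree less than $\deg G$. Thus $G$ may be replaced by its average over $S_n$, up to terms of lower degree. A second induction proves \eqref{eq:gD}.

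Now set
\[
L_j=\{f\in A[x]\mid (Df)(\one)\in\eps^jA\text{ for all }D\in H_A\}.
\]
The images $\bar L_j\subseteq\CC[x]$ form a decreasing chain of $H_{c_0}$-submodules. By \eqref{eq:gD},
\[
(DF_\lambda)(\one)=\eps^{N-w}g_D(\xi(\lambda)).
\]
Hence $F_\lambda\in L_{N-w}$, and $F_\lambda-F_\mu\in L_{N-w+1}$ when $\mu\sim\lambda$.

Suppose that $\bar F_\lambda\in\bar L_{N-w+1}$. After averaging over $S_n$, we find $f'\in\Lambda_A$ with $F_\lambda+\eps f'\in L_{N-w+1}$. For $\phi$ as in Proposition~\ref{prop:lower}, however, $\la\phi,F_\lambda+\eps f'\ra$ has order exactly $N-w$. Taking $D=\phi(Y)$ gives a contradiction. So $\bar F_\lambda$ lies in $\bar L_{N-w}$ but not in $\bar L_{N-w+1}$.

Sparse partitions realize all values $0\le w\le N$. The submodules $\bar L_0\supset\bar L_1\supset\dots\supset\bar L_{N+1}$ are therefore distinct, and Theorem~\ref{thm:ES} forces $\bar L_j=I_{N+1-j}$.
\end{proof}

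The rearrangement in the next proof exchanges two pieces of the boundary of the Young diagram. It is suggested by viewing this boundary as an Eulerian tour on a cylinder, as Loehr and Warrington do in \cite{LW}.

\begin{proposition}\label{prop:nonvanishing}
The polynomial $\bar F_\lambda$ is not identically zero on $X_{w(\lambda),m}$.
\end{proposition}

\begin{proof}
Let $w=w(\lambda)$. Finitely many weakly decreasing integer sequences are related to $\lambda$ by \eqref{eq:equiv}. Let $\mu$ be the lexicographically smallest. Adding a constant to all parts changes neither $w$ nor the conclusion, so we may assume that $\mu$ is a partition. By Proposition~\ref{prop:jantzen}, the polynomials $\bar F_\lambda$ and $\bar F_\mu$ agree on $X_{w,m}$. By Lemma~\ref{lem:basic}(b), $P_\mu\in\Lambda_A$. It remains to show that $\bar P_\mu$ is not identically zero on $X_{w,m}$.

We claim that any two tight windows of $\mu$ are nested or disjoint. If not, there are tight windows $[i,j]$ and $[i',j']$, with $dm$ and $d'm$ rows, such that $i<i'\le j<j'$. Then
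\begin{equation}\label{eq:tight}
\mu_j\ge\mu_i-d\ell>\mu_{j+1}\qquad\text{and}\qquad \mu_{j'}\ge\mu_{i'}-d'\ell>\mu_{j'+1},
\end{equation}
where $\mu_{n+1}=-\infty$. Replace the parts in rows $i,\dots,j'$ by the three strings
\[
(\mu_{j+1},\dots,\mu_{j'})+d\ell,\qquad(\mu_{i'},\dots,\mu_j)+(d-d')\ell,\qquad(\mu_i,\dots,\mu_{i'-1})-d'\ell,
\]
in this order. The new sequence is weakly decreasing by \eqref{eq:tight}. Each part has moved down $bm$ rows and decreased by $b\ell$, where $b$ is $-d$, $d'-d$ or $d'$, so the new sequence is equivalent to $\mu$. It is lexicographically smaller, since $\mu_{j+1}+d\ell<\mu_i$. This contradiction proves the claim.

Cut $\mu$ into blocks $\mu^1,\dots,\mu^p$, namely the maximal tight windows and the remaining single rows. Let $\mu^a$ have $n_a$ rows, and put $N_a=\lfloor n_a/m\rfloor$. By (J4), the product of the monic polynomials $P_{\mu^a}$ has coefficients in $A$, so each factor does. Theorem~\ref{thm:main}(a) and Lemma~\ref{lem:cycle} now give
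\[
h(\mu^a)=w(\mu^a)=N_a .
\]
Every tight window of $\mu$ is a tight window of one of the blocks, so $w=h(\mu)\le\sum N_a$. Moreover, $\bar P_{\mu^a}(\one)\ne0$ by Lemma~\ref{lem:basic}(a).

By (J4) again, the monomial $\prod z_a^{|\mu^a|}$ has nonzero coefficient in $\bar P_\mu(z_1^{(n_1)},\dots,z_p^{(n_p)})$. The points $(z_1^{(n_1)},\dots,z_p^{(n_p)})$ lie in $X_{w,m}$ because $\sum N_a\ge w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The sets $X_{s,m}$ decrease as $s$ increases. Apply Proposition~\ref{prop:jantzen} when $s>w(\lambda)$, and Proposition~\ref{prop:nonvanishing} when $s\le w(\lambda)$.
\end{proof}

Next we compute our statistics for the partitions of \cite[Theorem 1.1]{BGS}. It is convenient to count rows from the bottom, so put $\lambda_{[i]}=\lambda_{n+1-i}$.

\begin{lemma}\label{lem:BGS}
Let $1\le s\le N$, and suppose that
\begin{align*}
\lambda_{[i]}&\ge\lambda_{[i-m+1]}+\ell+1&&\text{for } i\ge sm+m-1,\\
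\lambda_{[i]}&\ge\lambda_{[i-m+1]}+s\ell+1&&\text{for } sm\le i\le sm+m-2,\\
\lambda_{[i]}&\le\lambda_{[i-m]}+\ell&&\text{for } m<i<sm.
\end{align*}
Then $h(\lambda)=w(\lambda)=s-1$.
\end{lemma}

\begin{proof}
Suppose that a window with $dm$ rows has its top row in position $i\ge sm$. Descend from $i$ in steps of $m-1$. The first $d$ steps stay inside the window. Let the $a$th step be the last one that starts at a position at least $sm$.

If $a\ge d$, the first $d$ steps lower the part by at least $d(\ell+1)$. If $a<d$, the first $a$ steps lower it by more than $(s+a-1)\ell$, and $dm\le i<sm+a(m-1)$ gives $d\le s+a-1$. In both cases the drop exceeds $d\ell$, which is impossible.

So all windows lie in the last $sm-1$ rows. By the third inequality, the tight ones end in row $n$, whence $h(\lambda)\le s-1$. For $s>1$ the same inequality shows that the last $(s-1)m$ rows form a window, so $w(\lambda)\ge s-1$ by Lemma~\ref{lem:cycle}. Since $w\le h$, we are done.
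\end{proof}

For the rest of this section, Jack polynomials are specialized at $c=c_0$. Lemma~\ref{lem:BGS} applies to $\kappa(j,n)$ for $j<N$, with $s=j+1$, and $\kappa(N,n)$ is the zero partition. Thus $\kappa(j,n)$ has $h=w=j$ for all $0\le j\le N$. By Proposition~\ref{prop:jantzen} and Lemma~\ref{lem:degree}, $P_{\kappa(j,n)}$ spans the lowest degree component of $I_{j+1}^{S_n}$ and is translation invariant.

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
By Proposition~\ref{prop:jantzen}, $\widehat P_\lambda\in I_{w+1}^{S_n}$. Part (a) is then immediate from Lemmas~\ref{lem:tensor} and~\ref{lem:degree}.

For (b), merge groups $a$ and $b$, apply Lemma~\ref{lem:tensor}, and set the variables in each of the other groups equal. A term survives only if $j_{a'}=N_{a'}$ for every other group $a'$. The factor belonging to the merged group then lies in $I_{N_a+N_b+1}(n_a+n_b)$. By Lemma~\ref{lem:degree}, it vanishes along the diagonal to order at least
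\[
\delta_{N_a+N_b}(n_a+n_b)=E_{ab}.
\]
The linear forms $z_a-z_b$ are pairwise coprime, so (b) follows.

For (c), choose $j_1,\dots,j_p$ attaining the minimum $\Delta$. Let $\lambda$ be the concatenation of the partitions $\kappa(j_a,n_a)$, each shifted by a constant so that consecutive blocks are separated by gaps greater than $n\ell$. No window meets two blocks, so $h(\lambda)=\sum j_a\le w(\lambda)$. Hence $h(\lambda)=w(\lambda)=w$, and $P_\lambda$ is well-defined.

By (J4), one multihomogeneous component of $P_\lambda$ is a monomial times $\prod_aP_{\kappa(j_a,n_a)}$. Each of these factors is translation invariant, so the component has order exactly $\Delta$ along $Z$. The powers of the ideal of $Z$ are multihomogeneous, so $P_\lambda$ also has order exactly $\Delta$.

To attain $E_{ab}$, use the same construction with groups $a$ and $b$ merged. Take the partition $\rho=\kappa(N_a+N_b,n_a+n_b)$ for the merged group and the zero partition for each other group. By (J4), it suffices to show that $P_\rho(z_a^{(n_a)},z_b^{(n_b)})$ is a nonzero multiple of $(z_a-z_b)^{E_{ab}}$.

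This is clear if $r_a+r_b<m$, since then $\rho=0$. Otherwise $\rho$ has $r_a+r_b-m+1\le r_a$ nonzero parts, all equal to $(N_a+N_b+1)\ell+1$. Translation invariance and stability give
\begin{equation}\label{eq:rect}
P_\rho\big(z_a^{(n_a)},z_b^{(n_b)}\big)=(z_a-z_b)^{E_{ab}}\,P_\rho\big(1^{(n_a)}\big).
\end{equation}
Regard $\rho$ as a partition with $n_a$ rows. It has fewer than $m$ nonzero parts, and they exceed $N_a\ell$, so every window consists of zero parts. There are at least $N_am$ zero parts, so $h(\rho)=N_a$. By Lemma~\ref{lem:basic}(a), $P_\rho(1^{(n_a)})\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Let $\Pi$ be the product of linear factors in the statement. It divides the left side by Theorem~\ref{thm:orders}(b). Apply Lemma~\ref{lem:tensor} with $x_1,\dots,x_{n'}$ as a single group. This shows that the left side lies in $\CC[z]\otimes I_1(n')^{S_{n'}}$. As a polynomial in $z$, the product $\Pi$ has lexicographic leading coefficient $1$, so the quotient by $\Pi$ lies in the same space.

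For $j,M\ge0$, the partition $\kappa(j,(j+1)m-1+M)$ is obtained from $\kappa(0,M)$ by adding $(j+1)\ell+1$ to each part and appending zeros. Hence
\[
\delta_j\big((j+1)m-1+M\big)=M\big((j+1)\ell+1\big)+\delta_0(M).
\]
Apply this with $j=w$ and $M=(p-1)(m-1)+n'$, and then $p-1$ times with $j=0$. The result is $\delta_w(n)=\deg\Pi+\delta_0(n')$. By Lemma~\ref{lem:degree}, the quotient is $C\,P_{\kappa(0,n')}$ for some constant $C$.

We prove that $C\ne0$ by induction on $p$, the case $p=0$ being trivial. Suppose first that $N_2=\dots=N_p=0$, and put $z_1=0$. The left side becomes $e_M^{(w+1)\ell+1}P_{\kappa(0,M)}$ evaluated on $p-1$ clusters of size $m-1$. This is nonzero by induction.

To reduce to that case, it suffices to show that the nonvanishing of $C$ depends on a pair $N_1,N_2$ only through $N_1+N_2$. Specialize clusters $3,\dots,p$, and write the $n_1+n_2$ variables of the first two clusters as $z+v_i$. By Lemmas~\ref{lem:tensor} and~\ref{lem:degree}, the Jack polynomial becomes
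\[
P_\rho(v)\,G(z,z_3,\dots,z_p,x)+(\text{terms of higher degree in }v),
\]
where $\rho=\kappa(N_1+N_2,n_1+n_2)$. The polynomial $G$ depends on $N_1$ and $N_2$ only through their sum. Now put $v=(v_0^{(n_1)},0^{(n_2)})$ and compare coefficients of $v_0^{E_{12}}$. By \eqref{eq:rect}, we find that $C\ne0$ if and only if $G\ne0$.
\end{proof}

\begin{remark}
An individual Jack polynomial may vanish to higher order than Theorem~\ref{thm:orders} requires. Let $n=m=3$, $\ell=2$ and $\lambda=(4,2,0)$, so that $\Delta=3$ along the diagonal. The function $P_\lambda/e_3^2$ is invariant under $x_i\mapsto x_i^{-1}$, so its order of vanishing at $\one$ is even, and hence at least $4$.
\end{remark}

\section{The Macdonald polynomial analogue}\label{sec:mac}

In this section $m\ge2$ and $\ell\ge1$ need not be coprime, and $P_\lambda$ is the monic Macdonald polynomial. Let $\mathcal C$ be a component of the curve $q^\ell t^m=1$ on which the only relations $q^at^b=1$ are those with $(a,b)\in\ZZ(\ell,m)$. This is the specialization used in \cite{FJMM2,Kas}. A \emph{wheel} in a point $u\in\CC(\mathcal C)^n$ is a cyclic sequence of distinct indices $i_1,\dots,i_m$ such that
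\[
u_{i_a}=tq^{b_a}u_{i_{a+1}},\qquad b_a\in\ZZ_{\ge0},\qquad b_1+\dots+b_m=\ell .
\]
The statistics $h(\lambda)$ and $w(\lambda)$ are still those of Definition~\ref{def:stats}.

\begin{theorem}\label{thm:mac}
For every partition $\lambda$, the pole of $P_\lambda$ along $\mathcal C$ has order exactly $h(\lambda)-w(\lambda)$. For $1\le s\le N$, its leading coefficient $\widehat P_\lambda$ vanishes at all points with $s$ disjoint wheels if and only if $s>w(\lambda)$.
\end{theorem}

\begin{proof}
Let $K=\CC(q,t)$, let $A$ be the local ring of $\mathcal C$, and put
\[
\eps=q^\ell t^m-1,\qquad \xi_i(\lambda)=q^{\lambda_i}t^{n-i},\qquad\Omega_\lambda=P_\lambda/P_\lambda(\xi(0)),\qquad F_\lambda=\eps^{N-w(\lambda)}\Omega_\lambda .
\]
Draw an arrow $i\to j$ of slack $b\geq 0$ when $u_i=tq^bu_j$. By the choice of $\mathcal C$, the arrows of $\bar\xi(\lambda)$ are those of Definition~\ref{def:stats}, and equivalence of partitions is again described by \eqref{eq:equiv}.

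Facts (J1)--(J4) have the following counterparts in \cite[Chapter VI]{Mac}. The operators $e_d(Y)$ become the Macdonald difference operators. The point $\one$ becomes $\xi(0)$. Each factor $b-ca$ in (J2) becomes $1-q^bt^a$, and there is an additional power of $t$. The Pieri coefficients become
\[
\psi_T(u)=t^{\binom{|T|}{2}}\prod_{i\in T,\ j\notin T}\frac{tu_i-u_j}{u_i-u_j},
\]
and the shift $u\mapsto u+\one_T$ becomes multiplication of $u_i$ by $q$ for $i\in T$. Fact (J4) is unchanged.

With these substitutions, the proofs of Lemmas~\ref{lem:cycle}, \ref{lem:basic} and~\ref{lem:key} and of Proposition~\ref{prop:lower} apply as written. In Lemma~\ref{lem:cycle}, the classes are cosets of $q^{\ZZ}$, ordered by the exponent of $q$. The density in Lemma~\ref{lem:basic}(d) holds because $q$ has infinite order on $\mathcal C$.

In place of (J5) we use the symmetry $\Omega_\lambda(\xi(\nu))=\Omega_\nu(\xi(\lambda))$ of \cite[VI, (6.6)]{Mac}, in the form
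\begin{equation}\label{eq:duality}
\eps^{w(\lambda)}F_\lambda(\xi(\nu))=\eps^{w(\nu)}F_\nu(\xi(\lambda)).
\end{equation}
Let $\nu$ be sparse with $w(\nu)=0$. Since $F_\lambda\in\Lambda_A$ for sparse $\lambda$, equation \eqref{eq:duality} shows that $F_\nu\in\cN$. Lemma~\ref{lem:key} and \eqref{eq:duality} then give $F_\lambda(\xi(\nu))\in A$ for every $\lambda$. The points $\bar\xi(\nu)$ are dense, so $F_\lambda\in\Lambda_A$. The order of the pole now follows from Proposition~\ref{prop:lower} as before.

Let $w=w(\lambda)$. If $\nu$ is sparse and $w(\nu)>w$, then $\bar F_\lambda(\bar\xi(\nu))=0$ by \eqref{eq:duality}. By Lemma~\ref{lem:basic}(d), $\bar F_\lambda$ vanishes on all wheel subspaces of rank greater than $w$.

If instead $w(\nu)=w$, then $\bar F_\lambda(\bar\xi(\nu))=\bar F_\nu(\bar\xi(\lambda))$, which depends only on the equivalence class of $\lambda$. Thus equivalent partitions give the same function on each wheel subspace of rank $w$. We may therefore repeat the proof of Proposition~\ref{prop:nonvanishing}, specializing the variables of the $a$th block to $z_a(t^{n_a-1},\dots,t,1)$. This string contains $N_a$ disjoint wheels, so $\bar F_\lambda$ is nonzero at some point with at least $w$ disjoint wheels.
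\end{proof}

We finish with the $(q,t)$-form of the divisibility in \cite[Theorem 1.1]{BGS}.

\begin{corollary}
Let $w(\lambda)+1=d_1+\dots+d_p\le N$ with all $d_a\ge1$, and put $d=d_p$. For each $a<p$, specialize $d_am$ variables to $z_a,tz_a,\dots,t^{d_am-1}z_a$. Specialize $dm-1$ further variables to $z,tz,\dots,t^{dm-2}z$. Then $\widehat P_\lambda$ becomes divisible by
\[
\prod_i\prod_{b=0}^{d\ell}\big(x_i-q^bt^{dm-1}z\big),
\]
where $x_i$ runs over the unspecialized variables.
\end{corollary}

\begin{proof}
The factors are pairwise coprime. When one of them vanishes, $x_i$ closes the last string into an oriented cycle of length $dm$. By Lemma~\ref{lem:cycle}, the resulting point has $w(\lambda)+1$ disjoint wheels, so Theorem~\ref{thm:mac} applies.
\end{proof}

\end{document}
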